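# ENTIRE CURVES IN GENERIC ALMOST COMPLEX SURFACES WITH POSITIVE CANONICAL CLASS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this paper is to prove a transversality theorem for entire pseudoholomorphic curves in real dimension 4, and to deduce from it the generic Kobayashi hyperbolicity of almost complex surfaces with positive canonical class and a holomorphic 1-form.

Let $X$ be a closed 4-manifold with a Riemannian metric $g$. Denote by $\mathcal J$ the set of smooth almost complex structures $J$ on $X$ whose canonical class $-c_1(X,J)$ contains a symplectic form taming $J$. This condition is open, and it plays the role of ampleness of the canonical bundle. An *entire curve* is a nonconstant $J$-holomorphic map $u:\mathbb C\to X$. The structure $J$ is *hyperbolic* if it has no entire curves. This is equivalent to hyperbolicity in the sense of Kobayashi, see [Br], [K-O].

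For $J\in\mathcal J$ all spheres and tori have negative index, so a generic $J$ has none. By analogy with Lang's conjecture [L], one asks whether a generic $J\in\mathcal J$ is hyperbolic. Entire curves are not solutions of a Fredholm problem, and the Sard–Smale theorem does not apply to them. We prove the following

**Theorem 1.** *There is a residual subset of $\mathcal J$, in the $C^\infty$-topology, whose elements admit no immersed entire curve with complete induced metric and bounded second fundamental form.*

The curves excluded here may intersect themselves, may be dense, and may return to themselves at any rate. In the presence of a holomorphic 1-form the method excludes all entire curves.

**Theorem 2.** *Let $J_0\in\mathcal J$, and let $\alpha$ be a closed 1-form of type $(1,0)$ for $J_0$. Suppose that no entire $J_0$-curve $u$ satisfies $u^*\alpha=0$. Let $\mathcal J_\alpha$ be the set of those $J\in\mathcal J$ for which $\alpha$ has type $(1,0)$ and which agree with $J_0$ on $\ker\alpha$. Then:*

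*1) the hyperbolic structures form an open and dense subset of $\mathcal J_\alpha$; in particular, $J_0$ is a $C^\infty$-limit of hyperbolic structures;*

*2) every continuous almost complex structure sufficiently $C^0$-close to one of them is hyperbolic.*

The basic example is a $J_0$-holomorphic map $\pi$ onto an elliptic curve, such as a Lefschetz fibration, whose fibres contain no entire curves. One takes $\alpha=\pi^*dz$. The perturbations then keep $\pi$ holomorphic and do not change the fibres. Neither theorem assumes that $X$ carries an integrable structure.

We do not answer the question for all of $\mathcal J$. The proof gives nothing for curves with cusps, or for curves which come arbitrarily close to having critical points.

Let us compare this with earlier work. Entire curves exist for every tame structure on a standard symplectic torus by a theorem of Bangert [Ba], which was extended in [C], [N] and [L-Y-Y]. In the other direction, hyperbolicity is stable under small perturbations [K-O]. It also holds for all tame structures when the symplectic form has a bounded primitive on the universal cover [C-Y]. These results do not remove an entire curve which is already present. A forthcoming work of Yeung on non-integrable perturbations of complex structures of general type is announced in [N-N-P]; we have not seen it.

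The proof compares two exponential quantities. Up to a fixed precision, there are at most $e^{CT}$ disks of bounded geometry and characteristic $T$. Bounds of this kind, linear in the area, go back to Gromov's study of mean dimension [G2]. On the other hand, suppose that two such disks are close, and are holomorphic for structures which differ in $N$ suitable parameters. We show that the parameters then agree up to $e^{-\theta T}$. Here we use the reduction to a scalar Cauchy–Riemann equation in the normal bundle, known for compact curves from [G1] and [H-L-S]. The constants $C$ and $\theta$ do not depend on $N$. So for large $N$ the parameters admitting such a disk have exponentially small measure.

The paper is arranged as follows. In §1 we collect elementary facts about entire curves. In §2 we construct the perturbations and choose the $N$ parameters. The two estimates are proved in §3, and the theorems in §4.

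**Table of contents**

0. Introduction.
1. Entire curves of bounded geometry.
2. A family of perturbations.
3. A priori estimates.
4. Generic non-existence of entire curves.

References.

## 1. Entire curves of bounded geometry

We write $\Delta(z,r)$ for a disk in $\mathbb C$ and put $\Delta_r=\Delta(0,r)$. Norms are taken with respect to $g$ and the Euclidean metric. In Lemmas 1.1 and 1.2 the structure $J$ varies in a fixed $C^\infty$-compact set, and the constants are uniform on this set.

**Definition 1.1.** Let $\kappa\ge1$. An entire curve is *of class $\kappa$* if
$$|\nabla du|\le\kappa\,|du|^2.\tag{1.1}$$
It is *normalized* if $|du|\le1=|du(0)|$. It is *tangent to* a closed cone $\mathcal C\subset TX$ if $du(T\mathbb C)\subset\mathcal C$.

**Lemma 1.1.** *i) A curve of class $\kappa$ is an immersion, the function $\rho:=1/|du|$ is $\kappa$-Lipschitz, and the induced metric is complete.*

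*ii) There is $r_0=r_0(\kappa)\le1/(4\kappa)$ such that, for every curve of class $\kappa$, the maps $\zeta\mapsto u(z+\rho(z)\zeta)$ of $\Delta_{r_0}$ are uniformly bi-Lipschitz embeddings, uniformly bounded in every $C^m$.*

*iii) If there is a curve of class $\kappa$ tangent to $\mathcal C$, then there is a normalized one. The set of $J$ admitting such a curve is closed.*

*iv) An immersed entire curve with complete induced metric and bounded second fundamental form is of class $\kappa$ for some $\kappa$.*

**Proof.** Where $du\ne0$, inequality (1.1) gives $|\nabla\rho|\le\kappa$. Hence $\rho$ cannot become infinite at a finite distance, and it grows at most linearly. This proves *i)*.

For $|\zeta|\le 1/(2\kappa)$ the differentials of the maps in *ii)* have norms between $1/2$ and $2$. They are complex linear. Elliptic regularity and the inverse function theorem now give *ii)*.

For *iii)* we use Brody's rescaling. Let $z_n$ maximize $(n-|z|)|du(z)|$ on $\Delta_n$. A subsequence of the maps $u(z_n+\rho(z_n)\zeta)$ converges in $C^\infty_{\rm loc}$ to a normalized curve. Both (1.1) and tangency to $\mathcal C$ survive affine reparametrizations and limits. The same compactness applies to normalized curves for a convergent sequence of structures.

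In case *iv)*, every point has a neighborhood which $u$ maps diffeomorphically onto a graph over a tangent disk of fixed radius. By elliptic regularity these graphs have uniform bounds in every $C^m$. Isothermal coordinates give a univalent $\psi:\Delta_1\to\mathbb C$, centered at the given point, with $|d(u\circ\psi)(0)|\ge c$ and $|\nabla d(u\circ\psi)(0)|\le C$. Together with Bieberbach's inequality $|\psi''(0)|\le4|\psi'(0)|$, this yields (1.1). $\square$

**Lemma 1.2.** *Let $u$ be of class $\kappa$, and suppose that the Hausdorff measure $\mathcal H^2(u(\mathbb C))$ is finite. Then $u$ covers a somewhere injective immersed $J$-holomorphic torus.*

**Proof.** Two embedded $J$-holomorphic disks through a point either have the same germ there, or have this point as an isolated intersection, see [M-S], §2.4. Therefore the germs of embedded curves defined by $u$ form a Hausdorff Riemann surface $S$. We have $u=\iota\circ q$, where $q:\mathbb C\to S$ is a surjective local biholomorphism and $\iota:S\to X$ is an immersion which is injective outside a countable set.

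Give $\mathbb C$ and $S$ the induced metrics. Then $q$ is a local isometry of a complete surface, hence a covering. The area of $S$ equals $\mathcal H^2(u(\mathbb C))$. By Lemma 1.1 *ii)*, the areas of unit balls in $S$ are bounded from below. So $S$ is compact. Being covered by $\mathbb C$, it is a torus. $\square$

We shall also need the stability theorem of [K-O] for continuous structures. We use the following facts from [I-S], Lemma 3.1 and Corollary 3.3. If continuous structures $J_n$ converge uniformly to $J$, there is $e_0>0$ with two properties. First, for large $n$, every $J_n$-holomorphic disk with $\int_{\Delta_1}|du_n|^2\le e_0$ satisfies $\|du_n\|_{L^4(\Delta_{1/2})}\le C\|du_n\|_{L^2(\Delta_1)}$. Second, every sequence of such disks has a subsequence converging in $L^{1,4}_{\rm loc}$ to a $J$-holomorphic disk.

**Lemma 1.3.** *Hyperbolicity is an open condition in the space of continuous almost complex structures on $X$.*

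**Proof.** Let $J_n\to J$ uniformly, and let $u_n$ be entire $J_n$-curves. The estimate above, applied on large disks, shows that $u_n$ has energy greater than $e_0$. Let $r_n(z)$ be the least radius for which the energy of $u_n$ on $\Delta(z,r_n(z))$ equals $e_0$. This function is positive and 1-Lipschitz.

There is a point $z_n$ such that $r_n\ge r_n(z_n)/2$ on $\Delta(z_n,nr_n(z_n))$. Otherwise, by repeatedly passing to a point where this fails, we would obtain a convergent sequence along which $r_n\to0$. The maps $u_n(z_n+r_n(z_n)\zeta)$ have energy $e_0$ on $\Delta_1$, and at most $e_0$ on each disk of radius $1/2$ centered in $\Delta_n$. A subsequence converges in $L^{1,4}_{\rm loc}$ to an entire $J$-curve. $\square$

## 2. A family of perturbations

Fix $J_0\in\mathcal J$ and a taming symplectic form $\omega$ in the class $-2\pi c_1(X,J_0)$. For a small $J_0$-antilinear endomorphism $k$ of $TX$ put
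$$J[k]:=(1+k)J_0(1+k)^{-1}.$$
The differential of this map at $0$ is $k\mapsto2kJ_0$.

**Definition 2.1.** Let $\mathcal K$ be a closed linear space of smooth $J_0$-antilinear endomorphisms, invariant under multiplication by smooth functions and by $J_0$. We call $\mathcal K$ *transversal* to a closed cone $\mathcal C\subset TX$ if for each $x\in X$ there is $j\in\mathcal K$ such that
$$jv\notin{\rm span}(v,J_0v)\qquad\text{for all nonzero }v\in\mathcal C\cap T_xX.\tag{2.1}$$

Both results of the introduction will follow from the next statement.

**Theorem 2.1.** *Let $\mathcal K$ be transversal to $\mathcal C$, and let $\kappa\ge1$. Then there are $k\in\mathcal K$, arbitrarily small in $C^\infty$, such that $J[k]$ has no entire curve of class $\kappa$ tangent to $\mathcal C$.*

By compactness, $X$ is covered by finitely many open sets, on each of which a single $j\in\mathcal K$ satisfies (2.1) uniformly. For a large integer $\ell$ put
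$$R=2^\ell,\qquad\delta=R^{-20}.$$
Choose a maximal $\delta/4$-separated set $Y_\ell\subset X$. It has at most $C\delta^{-4}$ points. For $y\in Y_\ell$, let $j_y$ be one of our finitely many endomorphisms which satisfies (2.1) uniformly on the ball $B(y,1/R)$.

Fix a smooth function $\chi\ge0$ which equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Put $\beta_y=\chi({\rm dist}(\cdot,y)/\delta)$ and
$$k(s)=\sum_{\ell}a_\ell\sum_{y\in Y_\ell}\beta_y\,(s_y\,j_y+\hat s_y\,J_0j_y),\qquad a_\ell=\lambda\,2^{-\ell^{3/2}}.\tag{2.2}$$
Here the sets $Y_\ell$ are regarded as disjoint, and $s=(s_y,\hat s_y)$ runs over a countable product $\mathcal S$ of intervals $[-1,1]$. We give $\mathcal S$ the product of the normalized Lebesgue measures.

For each $\ell$ the supports of the $\beta_y$ have bounded overlap, so (2.2) converges in every $C^m$. The structures $J_s:=J[k(s)]$ form a compact family, which shrinks to $J_0$ as $\lambda\to0$. We fix a sufficiently small $\lambda>0$. In particular, $\omega$ tames all $J_s$ uniformly.

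We record the effect of one parameter. Let $v\in\mathcal C$ be a unit vector over $B(y,1/R)$. The differential of $J[\cdot]$ at $k(s)$ in the direction $j_y$ has the form
$$M=2j_yJ_0+O(\lambda),\qquad\text{and hence}\qquad{\rm dist}\bigl(Mv,\,{\rm span}(v,J_sv)\bigr)\ge c.\tag{2.3}$$
In the direction $J_0j_y$ the differential is $J_0M+O(\lambda)$.

All subsets of $\mathcal S$ which occur below are projections of Borel subsets of Polish spaces of pairs (parameter, map). Thus they are measurable.

**Lemma 2.2.** *For almost every $s$ there is no somewhere injective immersed $J_s$-holomorphic torus tangent to $\mathcal C$.*

**Proof.** The normal Cauchy–Riemann operator of such a torus $C$ has index $2c_1(X)\cdot[C]<0$. A nonzero element $\eta$ of the kernel of its adjoint is nonzero at some injective point of $C$. Take $y\in Y_\ell$ within $\delta/4$ of this point, with $\ell$ large.

The derivatives of the equation in $s_y$ and $\hat s_y$ have the form $a_\ell\beta_ye$ and $a_\ell\beta_y\hat e$. By (2.3), the sections $e$ and $\hat e$ are uniformly independent over $\mathbb R$. Therefore one of the two derivatives has nonzero pairing with $\eta$. It follows that the derivatives in some finite set $I$ of coordinates span the cokernel.

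Fix $I$ and all coordinates outside $I$. By the implicit function theorem, the pairs $(s_I,C)$ with this spanning property and with $s_I$ in the open cube form a countable union of manifolds of dimension less than $|I|$. Their projection to the cube has measure zero. Apply Fubini's theorem and take the union over $I$. $\square$

For a normalized curve of class $\kappa$ put
$$d\mu=|du|^2\,dx\,dy,\qquad T(r)=\int\log^+\frac r{|z|}\,d\mu.$$
Since $1\le\rho(z)\le1+\kappa|z|$, we have
$$c\log^2r\le T(r)\le Cr^2\qquad\text{for large }r.\tag{2.4}$$
Let an integer $N$ and a number $\varepsilon>0$ be given. They will be chosen in §4.

**Definition 2.2.** A normalized curve $u$ of class $\kappa$ is *marked at level $\ell$* by $y_1,\dots,y_N\in Y_\ell$ if, with $T:=T(R)$, the following holds:

*(a)* $T\ge\ell^{7/4}$ and $T(32R)\le2^{15}T$;

*(b)* the mutual distances of the $y_i$ are at least $1/R$, and there are points $z_i$ with $|z_i|\le\ell^{1/4}$ and ${\rm dist}(u(z_i),y_i)\le\delta/4$;

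*(c)* for some $t\in[1/R,1]$ and all $i$,
$$\int_{u^{-1}(B(y_i,t))}\log^+\frac{32R}{|z|}\,d\mu\le\varepsilon\,t^2\,T.$$

Thus the curve passes near each $y_i$, but does so rarely.

**Lemma 2.3.** *A normalized curve of class $\kappa$ with $\mathcal H^2(u(\mathbb C))=\infty$ is marked at infinitely many levels.*

**Proof.** By (2.4), condition *(a)* holds for infinitely many $\ell$. Along a subsequence of them the measures
$$\nu_\ell=\frac1{T(R)}\,u_*\Bigl(\log^+\frac{32R}{|z|}\,\mu\Bigr)$$
converge weakly to a finite measure $\nu$ on $X$. By the density theorem ([Ma], Theorem 6.9), the set of points $x$ with
$$\limsup_{t\to0}\ t^{-2}\,\nu(\overline B(x,t))\ge\varepsilon/8$$
has finite $\mathcal H^2$-measure. Choose $N$ distinct points $x_i=u(z_i)$ outside this set. Then choose $t\le1$ with $\nu(\overline B(x_i,2t))<\varepsilon t^2/2$ for all $i$. For large $\ell$ in the subsequence, any points $y_i\in Y_\ell$ within $\delta/4$ of the $x_i$ satisfy *(b)* and *(c)*. $\square$

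## 3. A priori estimates

Throughout this section curves are normalized, of class $\kappa$, tangent to $\mathcal C$, and holomorphic for some $J_s$. The constants $c$ and $C$ do not depend on the curves, on $s$, or on $\ell$, $N$, $\varepsilon$. The symbol $o(\cdot)$ refers to $\ell\to\infty$ with $N$, $\varepsilon$, $\lambda$ fixed, and is uniform in the curves and in $s$.

Let $\mathcal N_u\subset u^*TX$ be the normal bundle of a $J_s$-curve $u$, taken with respect to the Hermitian metric $g+g(J_s\cdot,J_s\cdot)$. It is a complex line bundle, and we equip it with the induced connection. Put $\Phi(z,\xi)=\exp_{u(z)}\xi$ for $\xi\in\mathcal N_u$.

**Lemma 3.1.** (Counting Estimate). *For every small $\varepsilon_0>0$ there are a constant $C_1$ and, for each $\ell$, a partition of the curves into classes with the following properties.*

*i) For $\tau\ge1$, the curves with $T(32R)\le2^{15}(\tau+1)$ lie in at most $e^{C_1\tau}$ classes.*

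*ii) If $u$ and $u'$ are in the same class, then on $\Delta_{2R}$ one has $\Phi(z,\xi(z))=u'(\varphi(z))$. Here $\varphi$ is smooth, and $\xi$ is a section of $\mathcal N_u$ whose $C^2$-norm in the metric $u^*g$ is at most $\varepsilon_0$.*

**Proof.** Take a small $\varepsilon_1\le1/(3\kappa)$. Start with the square $Q=[-4R,4R]^2$. Divide a square of side $b$ into four equal squares whenever it contains a point with $\rho\le b/\varepsilon_1$. Since $\rho\ge1=\rho(0)$, the square $Q$ is divided and the process stops.

On a terminal square of side $b$ we have $b/\varepsilon_1\le\rho\le3b/\varepsilon_1$, because its parent was divided and $\rho$ is $\kappa$-Lipschitz. So this square has $\mu$-measure at least $\varepsilon_1^2/9$, and its image has diameter at most $2\varepsilon_1$. Since $\mu(Q)\le T(32R)$, there are at most $9\varepsilon_1^{-2}T(32R)$ terminal squares.

Fix a finite Borel partition of $X$ into sets of diameter at most $\varepsilon_1$. The class of $u$ is determined by the tree of subdivisions and by the members of this partition which contain the images of the centers of the terminal squares. The number of such labelled trees is at most exponential in the number of terminal squares. This proves *i)*.

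If $u$ and $u'$ are in the same class, then ${\rm dist}(u,u')\le5\varepsilon_1$ and $1/3\le\rho'/\rho\le3$ on $Q$. For $|z|\le2R$, the maps $u(z+\rho(z)\zeta)$ and $u'(z+\rho(z)\zeta)$ are uniformly bounded in every $C^m$ on $\Delta_{r_0/3}$. By interpolation they are $C^3$-close when $\varepsilon_1$ is small. The implicit function theorem gives unique $\varphi(z)$ and $\xi(z)$, with $|\varphi(z)-z|/\rho(z)$ and $|\xi(z)|$ small, which satisfy *ii)*. $\square$

From now on we consider the following situation.

$(*)$ *The $J_s$-curve $u$ is marked at level $\ell$ by $y_1,\dots,y_N$. The $J_{s'}$-curve $u'$ is in the same class. The parameters $s$ and $s'$ differ only in the coordinates $s_{y_1},\dots,s_{y_N}$.*

Put $d_i=a_\ell(s'_{y_i}-s_{y_i})$.

Choose a unitary connection on $\Lambda^2_{\mathbb C}(TX,J_0)$ whose curvature $\Theta$ satisfies $i\Theta=-\omega$. Transport it, together with its metric, to $\Lambda^2_{\mathbb C}(TX,J_s)$ by means of $1+k(s)$. Trivialize the pull-back by $u$ using parallel transport along rays from $0$. The connection becomes $d+A$, where
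$$i\,dA=-u^*\omega,\qquad|A|\le CR\quad\text{on }\Delta_{2R}.$$

**Lemma 3.2.** *Let $\varepsilon_0$ be sufficiently small. In the situation $(*)$, the function $w=\partial_xu\wedge\xi$ on $\Delta_{2R}$ satisfies $|w|\le C$ and*
$$\partial_{\bar z}w+(A_{\bar z}+\gamma)\,w=f,\qquad f=\sum_id_i\,\beta_{y_i}(u)\,e_i.\tag{3.1}$$
*Here $\gamma$ is measurable and $|\gamma|\le C|du|$. On $u^{-1}(B(y_i,1/R))$ one has $|e_i|\ge c|du|^2$ and $|\nabla e_i|\le CR\,|e_i|$.*

**Proof.** Measure lengths in $\mathbb C$ by $u^*g$ for the moment. By Lemma 1.1, the map $\Phi$ is a local diffeomorphism with uniformly bounded derivatives on a disk bundle of fixed radius. The connection splits the tangent spaces of $\mathcal N_u$ as $T\mathbb C\oplus\mathcal N_u$. In this splitting $\Phi^*J_{s'}=i+E(z,\xi)$, where
$$E(z,\xi)=E(z,0)+O(|\xi|),\qquad E(z,0)=(J_{s'}-J_s)(u(z)).$$

The graph of $\xi$ is a complex curve for $\Phi^*J_{s'}$. Write $p=\nabla\xi$, and write $E$ in blocks. The invariance of the graph of $p$ under $i+E$ means that
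$$ip-pi=pE_{11}+pE_{12}\,p-E_{21}-E_{22}\,p.\tag{3.2}$$
The right side is linear in $E$.

Over $B(y_i,1/R)$ we have $J_{s'}-J_s=d_i\beta_{y_i}M_i$ near the support of $\beta_{y_i}$, where $M_i$ is the average of the differential (2.3) over the segment from $s$ to $s'$. Outside these supports $J_{s'}=J_s$. The $M_i$ are uniformly bounded in $C^1$, and $|(M_i)_{21}|\ge c$ by (2.3). If $|p|\le\varepsilon_0$ is small, the right side of (3.2) with $E=M_i$ is therefore bounded away from zero. Its covariant derivative is bounded.

Evaluating (3.2) on $\partial_x$ and returning to the Euclidean metric, we get
$$\nabla_{\bar z}\xi=\sum_id_i\,\beta_{y_i}(u)\,\tilde e_i+O(|du|\,|\xi|),$$
with $c|du|\le|\tilde e_i|\le C|du|$ and $|\nabla\tilde e_i|\le C|du|^2$.

Now take the exterior product with $\partial_xu$. We have $|w|\asymp|du|\,|\xi|$, and $|\nabla\partial_xu|\le C|du|^2$ by (1.1). The connections involved differ by $O(|du|)$. Hence
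$$\partial_{\bar z}w+A_{\bar z}w=f+O(|du|\,|w|),\qquad e_i=\partial_xu\wedge\tilde e_i.$$
The error term can be written as $-\gamma w$. The factor $R$ in the estimate of $\nabla e_i$ comes from $A$. $\square$

We fix such an $\varepsilon_0$, and with it the constant $C_1$.

**Lemma 3.3.** (Rigidity Estimate). *There are $\theta>0$ and $c_0>0$, independent of $N$ and $\varepsilon$, with the following property. If $N\varepsilon\le c_0$ and $\ell$ is large, then in the situation $(*)$*
$$|s_{y_i}-s'_{y_i}|\le e^{-\theta T},\qquad i=1,\dots,N.$$

**Proof.** *Step 1. The support of $f$.*

For each $i$ choose a subset $Z_i\ni z_i$ of $u^{-1}(\overline B(y_i,\delta))\cap\Delta_{2R}$ which is maximal with the property that the disks $\Delta(z,r_0\rho(z)/10)$, $z\in Z_i$, are disjoint. Put $Z=\bigcup Z_i$. Since $\rho\ge1$, the set $Z$ has at most $CNR^2$ points. By *(b)*, their mutual distances are at least $1/(2R)$.

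By maximality, any point of $u^{-1}(\overline B(y_i,\delta))\cap\Delta_{2R}$ lies in $\Delta(z,r_0\rho(z))$ for some $z\in Z_i$. By Lemma 1.1 *ii)*, its distance to $z$ is at most $C\delta\rho(z)$. Thus $f$ is supported in the disjoint disks
$$H_z=\Delta(z,C\delta R),\qquad z\in Z.$$

Choose $R'\in[R,3R/2]$ so that the circle $\partial\Delta_{R'}$ is at distance at least $R^{-2}$ from $Z$. We work on $\Delta_{R'}$ and discard the points of $Z$ outside it. For $z\in\Delta_{R'}$ put
$$\phi_z(\zeta)=\frac{R'(\zeta-z)}{R'^2-\bar z\zeta},\qquad G(z,\zeta)=-\log|\phi_z(\zeta)|,$$
and for $z\in Z$ put
$$B_z=\prod_{z'\in Z\setminus\{z\}}\phi_{z'}.$$

*Step 2. Removal of the zero order terms.*

Solve the problem
$$\partial_{\bar z}\sigma=A_{\bar z}+\gamma\ \text{ in }\Delta_{R'},\qquad{\rm Re}\,\sigma=0\ \text{ on }\partial\Delta_{R'}.$$
After rescaling to the unit disk, the right side is bounded by $CR^2$. So the rescaled $\sigma$ lies in $L^{1,4}$ and has $C^{1/2}$-seminorm at most $CR^2$. Its oscillation on each $H_z$ is at most $CR^2\delta^{1/2}=o(1)$. The function $F=e^\sigma w$ satisfies
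$$\partial_{\bar z}F=e^\sigma f,\qquad|F|\le C\ \text{ on }\partial\Delta_{R'}.$$

Since $i\,dA=-u^*\omega$, Green's formula gives
$${\rm Re}\,\sigma(z_i)=\frac1{2\pi}\int G(z_i,\cdot)\,u^*\omega+\frac2\pi\,{\rm Re}\int\partial_\zeta G(z_i,\zeta)\,\gamma\,dx\,dy.\tag{3.3}$$
We have $|\partial_\zeta G(z_i,\zeta)|\le1/|\zeta-z_i|$. Use $|\gamma|\le C$ on $\Delta(z_i,1)$ and the Cauchy–Schwarz inequality outside this disk. By *(a)*, the last term in (3.3) is then at most
$$C+C\bigl(\mu(\Delta_{2R})\log R\bigr)^{1/2}\le C\sqrt{T\ell}=o(T)$$
in absolute value.

Harnack's inequality in the first variable gives
$$\tfrac13\log\frac{R'}{|\zeta|}\le G(z_i,\zeta)\le3\log\frac{R'}{|\zeta|}\qquad\text{for }|\zeta|\ge2\ell^{1/4}.\tag{3.4}$$
The disk $|\zeta|\le2\ell^{1/4}$ contributes only $O(\ell^{3/2})=o(T)$ to $T$. Since $\omega$ tames $J_s$, we have $u^*\omega\ge c\,\mu$. Consequently there is $\theta>0$, depending only on this taming constant, such that for large $\ell$
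$${\rm Re}\,\sigma(z_i)\ge3\theta T.\tag{3.5}$$

*Step 3. The Blaschke products at the marked points.*

We estimate $-\log|B_{z_i}(z_i)|=\sum_{z\ne z_i}G(z_i,z)$. There are at most $CN\ell^{1/2}$ points $z\in Z$ with $|z|\le2\ell^{1/4}$. Each of them contributes at most $C\ell$, so together they give $o(T)$.

Let $z\in Z_j$ and $|z|>2\ell^{1/4}$, and let $t$ be as in *(c)*. For a small constant $c$, the disk $\Delta(z,ct\rho(z))$ is mapped into $B(y_j,t)$ and has $\mu$-measure at least $c't^2$. On this disk $|\zeta|\le2|z|$. For fixed $j$ these disks are disjoint. By (3.4) and *(c)*, the sum of $G(z_i,z)$ over such $z\in Z_j$ is at most $C\varepsilon T$.

Thus, if $N\varepsilon\le c_0$ with a suitable $c_0$,
$$-\log|B_{z_i}(z_i)|\le\theta T+o(T).\tag{3.6}$$

*Step 4. The residue estimate.*

For $z\in Z$ put
$$\Lambda_z=|B_z(z)|\,|e^{\sigma(z)}|\int_{H_z}|f|\,dx\,dy.$$
We claim that $\Lambda_z\le CR$ for all $z$.

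On $H_z$ the logarithmic derivative of each factor of $B_z$ is at most $CR^2$. So $B_z=B_z(z)(1+o(1))$ there. The same holds for $e^\sigma$ by Step 2, and for $e_i$ by Lemma 3.2. Since $\beta_{y_i}\ge0$, the function $B_ze^\sigma f$ has almost constant argument on $H_z$ wherever it is nonzero. Therefore
$$\Bigl|\int_{H_z}B_z\,e^\sigma f\,dx\,dy\Bigr|\ge\tfrac12\Lambda_z.$$

For $z'\ne z$ we have $B_z=B_{z'}\,\phi_{z'}/\phi_z$. On $H_{z'}$ one has $|\phi_{z'}|\le C\delta R^3$ and $|\phi_z|\ge cR^{-2}$. Hence
$$\Bigl|\int_{H_{z'}}B_z\,e^\sigma f\,dx\,dy\Bigr|\le C\delta R^5\,\Lambda_{z'}.$$

Choose $z$ with maximal $\Lambda_z$. The function $B_z$ is holomorphic and has modulus one on $\partial\Delta_{R'}$. Stokes' formula gives
$$CR\ge\Bigl|\int_{\Delta_{R'}}\partial_{\bar z}(B_zF)\,dx\,dy\Bigr|\ge\bigl(\tfrac12-CN\delta R^7\bigr)\Lambda_z.$$
Since $\delta=R^{-20}$, the claim follows.

*Step 5. Conclusion.*

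By *(b)*, we have $\beta_{y_i}(u)=1$ on $\Delta(z_i,c\delta\rho(z_i))$. So $\int_{H_{z_i}}|f|\ge c\,|d_i|\,\delta^2$. Combining this with (3.5), (3.6) and Step 4, we obtain
$$|s_{y_i}-s'_{y_i}|\le C\,R\,\delta^{-2}a_\ell^{-1}\,e^{-2\theta T+o(T)}.$$
The logarithm of $R\,\delta^{-2}a_\ell^{-1}$ is $O(\ell^{3/2})$, which is $o(T)$ by *(a)*. $\square$

## 4. Generic non-existence of entire curves

**Proof of Theorem 2.1.** Choose $N$ with $N\theta\ge C_1+2$, and put $\varepsilon=c_0/N$.

Let $\ell$ be large and let $\tau\ge\ell^{7/4}-1$ be an integer. Denote by $\mathcal S(\ell,\tau)$ the set of those $s$ for which there is a $J_s$-curve of class $\kappa$, tangent to $\mathcal C$, marked at level $\ell$, and with $\tau\le T(R)<\tau+1$.

Fix the marking $y_1,\dots,y_N$ and the class of Lemma 3.1. Fix also all coordinates of $s$ other than $s_{y_1},\dots,s_{y_N}$. By Lemma 3.3, the possible values of these $N$ coordinates lie in a cube of side $e^{-\theta\tau}$. There are at most $e^{C_1\tau}$ classes and $(C\delta^{-4})^N=e^{o(\tau)}$ markings. By Fubini's theorem,
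$${\rm meas}\,\mathcal S(\ell,\tau)\le e^{(C_1-N\theta+o(1))\tau}\le e^{-\tau}$$
for large $\ell$.

The sum of these bounds over $\tau\ge\ell^{7/4}-1$ and over $\ell$ is finite. By the Borel–Cantelli lemma, for almost every $s$ no $J_s$-curve of class $\kappa$ tangent to $\mathcal C$ is marked at infinitely many levels.

Take such an $s$ which also satisfies Lemma 2.2, and suppose that $J_s$ has a curve $u$ of class $\kappa$ tangent to $\mathcal C$. By Lemma 1.1 we may assume that $u$ is normalized. Lemma 2.3 shows that $\mathcal H^2(u(\mathbb C))<\infty$. By Lemma 1.2, $u$ covers a somewhere injective immersed torus tangent to $\mathcal C$. This contradicts the choice of $s$. Since $\lambda$ can be taken arbitrarily small, the theorem follows. $\square$

**Proof of Theorem 1.** Let $J_0\in\mathcal J$. Take $\mathcal C=TX$, and let $\mathcal K$ consist of all $J_0$-antilinear endomorphisms. Condition (2.1) holds at $x$ for any $j$ which is given on $T_xX\cong\mathbb C^2$ by $(v_1,v_2)\mapsto(-\bar v_2,\bar v_1)$.

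By Theorem 2.1 and Lemma 1.1 *iii)*, the structures without curves of class $\kappa$ form an open and dense subset of $\mathcal J$. Intersect these sets over $\kappa\in\mathbb N$ and apply Lemma 1.1 *iv)*. $\square$

**Proof of Theorem 2.** Let $\mathcal K$ consist of the $J_0$-antilinear endomorphisms $k$ such that $\alpha\circ k=0$ and $k|_{\ker\alpha}=0$. Then $k^2=0$ and $J[k]=J_0+2kJ_0$. The set $\mathcal J_\alpha$ is open in the affine space formed by these structures, so it is a Baire space. The space $\mathcal K$ does not change if $J_0$ is replaced by another element of $\mathcal J_\alpha$.

Put $\mathcal C_\kappa=\{v:|\alpha(v)|\ge|v|/\kappa\}$. Over a zero of $\alpha$ this cone contains no nonzero vector. At any other point $x$, take a vector field $V$ with $\alpha(V)=0$ and $V(x)\ne0$. Then $jv=\overline{\alpha(v)}\,V$ belongs to $\mathcal K$ and satisfies (2.1) at $x$. So $\mathcal K$ is transversal to $\mathcal C_\kappa$.

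By Theorem 2.1 and Lemma 1.1 *iii)*, there is a residual set of $J\in\mathcal J_\alpha$ which, for every $\kappa\in\mathbb N$, have no curve of class $\kappa$ tangent to $\mathcal C_\kappa$.

Suppose that such a $J$ has an entire curve. By Brody's rescaling it has one with $|du|\le1$. The form $u^*\alpha$ is closed, of type $(1,0)$ and bounded. Hence $u^*\alpha=b\,dz$ with a constant $b$.

If $b=0$, then $u$ is tangent to $\ker\alpha$, where $J=J_0$. So $u$ is an entire $J_0$-curve with $u^*\alpha=0$, contrary to the hypothesis.

If $b\ne0$, then $|du|$ is bounded from below, while $|\nabla du|$ is bounded by elliptic regularity. So for large $\kappa$ the curve $u$ is of class $\kappa$ and tangent to $\mathcal C_\kappa$. This contradicts the choice of $J$.

Thus the hyperbolic structures are dense in $\mathcal J_\alpha$. Their openness and assertion *2)* follow from Lemma 1.3. $\square$

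## References

[Ba] Bangert V.: *Existence of a complex line in tame almost complex tori.* Duke Math. J., **94** (1998), 29–40.

[Br] Brody R.: *Compact manifolds and hyperbolicity.* Trans. Amer. Math. Soc., **235** (1978), 213–219.

[C] Cattalani S.: *Ahlfors currents and symplectic non-hyperbolicity.* arXiv:2504.10790.

[C-Y] Chen B.-L., Yang X.: *Compact Kähler manifolds homotopic to negatively curved Riemannian manifolds.* Math. Ann., **370** (2018), 1477–1489.

[G1] Gromov M.: *Pseudo holomorphic curves in symplectic manifolds.* Invent. Math., **82** (1985), 307–347.

[G2] Gromov M.: *Topological invariants of dynamical systems and spaces of holomorphic maps, I.* Math. Phys. Anal. Geom., **2** (1999), 323–415.

[H-L-S] Hofer H., Lizan V., Sikorav J.-C.: *On genericity for holomorphic curves in four-dimensional almost-complex manifolds.* J. Geom. Anal., **7** (1997), 149–159.

[I-S] Ivashkovich S., Shevchishin V.: *Gromov compactness theorem for stable curves.* arXiv:math/9903047.

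[K-O] Kruglikov B., Overholt M.: *The Kobayashi pseudodistance on almost complex manifolds.* arXiv:dg-ga/9703005.

[L] Lang S.: *Hyperbolic and Diophantine analysis.* Bull. Amer. Math. Soc., **14** (1986), 159–205.

[L-Y-Y] Liu Q., Yang Y., You Z.: *Brody hyperbolicity and genus-zero isoperimetric inequalities.* arXiv:2612.15120.

[Ma] Mattila P.: *Geometry of Sets and Measures in Euclidean Spaces.* Cambridge Univ. Press (1995).

[M-S] McDuff D., Salamon D.: *$J$-holomorphic Curves and Symplectic Topology.* 2nd ed., AMS Colloquium Publ., **52** (2012).

[N] Nguyen A.: *Entire curves in surface bundles over tori.* arXiv:2611.17783.

[N-N-P] Nguyen A., Ning S., Pusey-Nazzaro L.: *An almost Kähler Cheeger–Gromoll splitting theorem with applications.* arXiv:2608.18477.
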